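\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The planar Yukawa gas at arbitrary density]{The Planar Yukawa Gas is a Fluid at Every Density for $\beta\le4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gas of point particles in the plane with the screened Coulomb interaction $\beta K_0(|x|)$ is shown to have no phase transition when $0<\beta\le4$. At every activity the Gibbs measure is unique, the pressure is analytic, and density correlations decay exponentially at a rate which does not depend on the activity. The proof rests on a covariance inequality, valid in any dimension and any external field, for pair potentials $\phi$ such that $\tanh(\phi/4)$ is positive definite. Superpositions of Yukawa potentials and the Ewald potential are treated as further examples.
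\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A classical gas with a repulsive pair potential $\phi\ge0$, in a bounded region $\Lambda\subset\R^d$ and at activity $\lambda$, has the partition function
\begin{align}\label{Z}
Z_\Lambda(\lambda)=\sum_{n\ge0}\frac{\lambda^n}{n!}\int_{\Lambda^n}\prod_{i<j}e^{-\phi(x_i-x_j)}\,dx_1\cdots dx_n .
\end{align}
The inverse temperature is absorbed into $\phi$. The pressure $P(\lambda)$ is the limit of $|\Lambda|^{-1}\log Z_\Lambda(\lambda)$ along growing cubes. A phase transition can show itself through the existence of several Gibbs measures, through slowly decaying correlations, or through zeros of \eqref{Z} which approach the positive axis \cite{YL}.

None of these occurs in a dilute gas. Write $M=1-e^{-\phi}$ for the Mayer function, taken with positive sign, and $C_\phi=\int M$. The cluster expansion converges for $\lambda<1/(eC_\phi)$ \cite{Ru69}, and Michelen and Perkins \cite{MP} obtained uniqueness and analyticity for $\lambda<e/C_\phi$.

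A different route goes through birth and death dynamics and the Bochner identity for jump processes \cite{BCDP}. Kondratiev, Kuna and Ohlerich \cite{KKO} found a criterion for a spectral gap which holds at all activities when $M$ is positive definite, and otherwise holds up to a finite threshold. G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{GJ} recently proved uniqueness, analyticity and spatial mixing up to this spectral threshold. For decay of correlations see also \cite{WL}.

This paper concerns the planar Yukawa gas,
\begin{align}\label{yuk}
\phi(x)=\beta K_0(|x|),\qquad x\in\R^2,
\end{align}
where $K_0$ is the modified Bessel function and the screening length is the unit of length. Since $K_0(|x|)/2\pi$ is the Green function of $1-\Delta$, this is the interaction of screened charges in two dimensions. It is also the interaction of parallel vortices in the London theory of superconductors.

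At short distances $\phi(x)\sim-\beta\log|x|$. The dense Yukawa gas therefore resembles the one-component plasma at coupling $\beta$, and it is used in \cite{BBNY} as an approximation to that plasma. Simulations indicate that the plasma freezes near $\beta=140$ \cite{CLWH}. One thus expects a range of $\beta$ in which the Yukawa gas stays fluid however strongly it is compressed.

\subsection{Motivations and main results}
To our knowledge this expectation has not been proved for any $\beta>0$. Two lines of work come close to it, and both stop at $\beta=2$.
\begin{enumerate}
\item Positive definite Mayer functions. It will follow from Section \ref{s4} that the Mayer function of \eqref{yuk} is positive definite exactly when $\beta\le2$. Given this fact, the theory of \cite{KKO,GJ} applies at all activities for $\beta\le2$. For $\beta>2$ it covers only a bounded interval of activities.
\item The unscreened plasma. Screening in Coulomb systems was first established at very weak coupling \cite{BF,Im}. Boursier and Lebl\'e \cite{BL} recently proved exponential decay of correlations for the planar one-component plasma with $\beta\le2$. They point out that their technique breaks down for $\beta>2$.
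\end{enumerate}

Our main result covers all activities, on a range of couplings twice as long. For a configuration $\omega$ write $\omega(f)=\sum_{x\in\omega}f(x)$. Test functions are real, smooth and compactly supported, $B_R(x)$ is the ball of radius $R$ about $x$, and $\hat f(p)=\int e^{-ip\cdot x}f(x)\,dx$.

\begin{theorem}\label{main}
Let $\phi$ be the potential \eqref{yuk} with $0<\beta\le4$, and put $d=2$, $\ell=3$ and $k=\tanh(\phi/4)$. The following statements hold for every $\lambda>0$.
\begin{enumerate}[(i)]
\item There is exactly one Gibbs measure at activity $\lambda$.
\item There is $\ep_0>0$ such that $Z_\Lambda(\lambda e^{\ep})\ne0$ for all bounded Borel sets $\Lambda$ and all complex $\ep$ with $|\ep|\le\ep_0$. The pressure is real analytic on $(0,\infty)$.
\item Under the Gibbs measure, every test function satisfies
\begin{align}\label{var}
\Var\omega(f)\le\frac1{(2\pi)^d}\int\frac{|\hat f(p)|^2}{4\hat k(p)}\,dp<\infty .
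\end{align}
There are $a_0,C>0$, depending only on $\phi$, such that
\begin{align}\label{decay}
|\Cov(\omega(f),\omega(g))|\le Ce^{-a_0|x-y|}\,\|f\|_{H^\ell}\|g\|_{H^\ell}
\end{align}
whenever $f$ and $g$ are supported in $B_1(x)$ and $B_1(y)$ respectively.
\end{enumerate}
\end{theorem}

By (i), the Gibbs measure is invariant under translations and rotations, so there is neither a crystalline nor an orientationally ordered phase. The bounds in (iii) do not involve $\lambda$. In particular the correlation length stays bounded as the density tends to infinity.

The range $\beta\le4$ comes from the choice of dynamics. In \cite{KKO} particles die at unit rate and the whole interaction is carried by the birth rate, which leads to the kernel $1-e^{-\phi}$. We divide the interaction equally between births and deaths, and the kernel becomes
\begin{align*}
\tanh\frac\phi4=\frac{1-e^{-\phi/2}}{1+e^{-\phi/2}} .
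\end{align*}
Only half of the logarithmic singularity is now seen. The resulting inequality lacks the diagonal term which gives the spectral gap in \cite{KKO}. It does bound the covariances of smooth linear statistics in every external field, and this turns out to be enough.

\subsection{Organization}
Section \ref{s2} proves a weighted covariance inequality for finitely many Ising spins. In Section \ref{s3} it is carried over to the continuum, for a class of potentials which we call admissible. Section \ref{s4} shows that the Yukawa potential and some of its relatives are admissible. Uniqueness and analyticity are deduced in Section \ref{s5}, and Section \ref{s6} records what remains open. The Appendix lists the facts used about completely monotone functions.

\section{A covariance inequality for Ising spins}\label{s2}
Consider the probability measure
\begin{align*}
\mu(\sigma)\propto\exp\Big(-\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i\Big),\qquad\sigma\in\{-1,1\}^n,
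\end{align*}
with arbitrary real $J_{ij}=J_{ji}$ and $h_i$. Define the matrix $T$ by $T_{ii}=1$ and $T_{ij}=\tanh J_{ij}$ for $i\ne j$. Let $\sigma^i$ be $\sigma$ with the $i$-th spin reversed, and put
\begin{align*}
L_iG(\sigma)=\sqrt{\frac{\mu(\sigma^i)}{\mu(\sigma)}}\,\big(G(\sigma^i)-G(\sigma)\big),\qquad L=\sum_iL_i .
\end{align*}
Each $L_i$ is self-adjoint in $L^2(\mu)$ and annihilates the functions which do not depend on $\sigma_i$. The operator $L$ generates an irreducible Markov chain, so its range consists of all functions of mean zero.

The first step is a Bochner inequality of the type introduced in \cite{BCDP}.

\begin{proposition}\label{p21}
For every real function $G$ and all $i,j$,
\begin{align*}
\E[L_iG\,L_jG]\ge T_{ij}\,\E[\sigma_i\sigma_j\,L_iG\,L_jG].
\end{align*}
\end{proposition}

\begin{proof}
For $i=j$ the two sides are equal. Let $i\ne j$ and $J=J_{ij}$. Split $\{-1,1\}^n$ into the squares $\{\sigma,\sigma^i,\sigma^j,\sigma^{ij}\}$, and let $\bar\mu$ be the geometric mean of $\mu$ over a given square. At each of its corners
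\begin{align*}
\frac{\mu(\sigma^i)\mu(\sigma^j)}{\mu(\sigma)\mu(\sigma^{ij})}=e^{4J\sigma_i\sigma_j},
\qquad\text{so}\qquad
\sqrt{\mu(\sigma^i)\mu(\sigma^j)}=\bar\mu\,e^{J\sigma_i\sigma_j}.
\end{align*}
Also $1-T_{ij}\sigma_i\sigma_j=e^{-J\sigma_i\sigma_j}/\cosh J$. The contribution of the square to $\E[(1-T_{ij}\sigma_i\sigma_j)L_iG\,L_jG]$ is therefore $\bar\mu/\cosh J$ times
\begin{align*}
\sum_{\text{corners }\tau}\big(G(\tau^i)-G(\tau)\big)\big(G(\tau^j)-G(\tau)\big)
=\big(G(\sigma)-G(\sigma^i)-G(\sigma^j)+G(\sigma^{ij})\big)^2 .
\end{align*}
This is nonnegative.
\end{proof}

We apply this to the solution of a Poisson equation, as in the method of Helffer and Sj\"ostrand \cite{HS}, and insert exponential weights in the manner of Combes and Thomas \cite{CT}.

\begin{proposition}\label{p22}
Let $\theta\in\R^n$ be such that the matrix $T^\theta_{ij}=T_{ij}\cosh(\theta_i-\theta_j)$ is positive semidefinite. Given $f\in\R^n$, put $F=\sum_jf_j\sigma_j$ and $u_i=e^{\theta_i}\Cov(\sigma_i,F)$. Then
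\begin{align}\label{key}
\sum_{i,j}T^\theta_{ij}u_iu_j\le\sum_ie^{\theta_i}f_iu_i .
\end{align}
\end{proposition}

\begin{proof}
Choose $G$ with $-LG=F-\E F$, and let $X_i=-\sigma_iL_iG$. By self-adjointness, $\E[L_jG]=0$ for all $j$ and $\E[\sigma_iL_jG]=0$ for $j\ne i$. Hence
\begin{align*}
\E X_i=-\E[\sigma_iLG]=\Cov(\sigma_i,F),\qquad
\E[LG\,L_iG]=-\E[F\,L_iG]=f_i\,\E X_i .
\end{align*}
Multiply the second identity by $e^{2\theta_i}$, sum over $i$ and symmetrize. By Proposition \ref{p21},
\begin{align*}
\sum_ie^{\theta_i}f_iu_i=\sum_{i,j}\frac{e^{2\theta_i}+e^{2\theta_j}}2\,\E[L_iG\,L_jG]
\ge\E\sum_{i,j}T^\theta_{ij}\,(e^{\theta_i}X_i)(e^{\theta_j}X_j).
\end{align*}
The last quadratic form is convex and $\E[e^{\theta_i}X_i]=u_i$. Jensen's inequality now gives \eqref{key}.
\end{proof}

\begin{remark}
With $\theta=0$, \eqref{key} shows that the covariance matrix of the spins is at most $T^{-1}$ whenever $T$ is positive definite. There is no condition on the external field, on the signs of the couplings, or on the largest eigenvalue of $T$. The last point is what allows arbitrarily high densities.
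\end{remark}

\section{Admissible potentials and linear statistics}\label{s3}

\subsection{Activity functions}
Let $\phi:\R^d\to[0,\infty]$ be even and finite away from the origin. For a configuration $\omega$ put $U_\omega(x)=\sum_{y\in\omega}\phi(x-y)$, and let $H(x_1,\dots,x_n)=\sum_{i<j}\phi(x_i-x_j)$.

As in \cite{MP}, external fields and boundary conditions are described by a variable activity. Let $\A_\lambda$ be the set of measurable functions $z:\R^d\to[0,\lambda]$ with bounded support. For $z\in\A_\lambda$ put
\begin{align}\label{Zz}
Z(z)=\sum_{n\ge0}\frac1{n!}\int e^{-H(x_1,\dots,x_n)}\prod_{j=1}^nz(x_j)\,dx_j ,
\end{align}
and let $\PP_z$ be the corresponding law on finite configurations.

A Gibbs measure at activity $\lambda$ is a law on locally finite configurations with the following property: for every bounded Borel set $\Lambda$, the conditional law of $\omega\cap\Lambda$ given $\omega\setminus\Lambda$ is $\PP_z$ with $z=\lambda1_\Lambda e^{-U_{\omega\setminus\Lambda}}$.

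We keep the notation $M=1-e^{-\phi}$ and $k=\tanh(\phi/4)$. Note that $0\le k\le M\le1$.

\begin{definition}\label{adm}
The potential $\phi$ is admissible if it satisfies two conditions.
\begin{enumerate}
\item[(A1)] $M$ is H\"older continuous, and $M(x)\le Ce^{-c_0|x|}$ for some $C,c_0>0$.
\item[(A2)] There are $a_0\in(0,c_0)$, $c>0$ and a positive integer $\ell$ such that the functions $k_a(x)=k(x)\cosh(a\cdot x)$ satisfy
\begin{align*}
\hat k_a(p)\ge c\,(1+|p|^2)^{-\ell},\qquad p\in\R^d,\quad|a|\le a_0 .
\end{align*}
\end{enumerate}
\end{definition}

\begin{theorem}\label{gen}
Statements (i), (ii) and (iii) of Theorem \ref{main} hold for every admissible potential in every dimension, with the values of $a_0$ and $\ell$ given by (A2).
\end{theorem}

The proof begins here and is completed in Section \ref{s5}.

\subsection{The covariance bound in finite volume}
For $|a|\le a_0$ and a test function $f$, put
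\begin{align*}
\|f\|_a^2=\frac1{(2\pi)^d}\int\frac{|\hat f(p)|^2}{\hat k_a(p)}\,dp .
\end{align*}
By (A2), $\|f\|_a\le C\|f\|_{H^\ell}$.

\begin{proposition}\label{p33}
Let $\phi$ be admissible. For all $\lambda>0$, $z\in\A_\lambda$, $|a|\le a_0$ and test functions $f,g$,
\begin{align}\label{cov}
|\Cov_z(\omega(f),\omega(g))|\le\tfrac14\,\|e^{a\cdot x}f\|_a\,\|e^{-a\cdot x}g\|_a .
\end{align}
In particular \eqref{var} and \eqref{decay} hold under every $\PP_z$, with constants depending only on $\phi$.
\end{proposition}

\begin{proof}
Divide $\R^d$ into cubes of side $\delta$. Keep the finitely many cubes on which $z$ has a positive integral $z_i$, and let $x_i$ be their centres. Consider the lattice gas with weights
\begin{align*}
\prod_iz_i^{n_i}\exp\Big(-\sum_{i<j}\phi(x_i-x_j)n_in_j\Big),\qquad n_i\in\{0,1\}.
\end{align*}
In the variables $\sigma_i=2n_i-1$ it is an Ising model with $J_{ij}=\phi(x_i-x_j)/4$. Take $\theta_i=a\cdot x_i$. Then $T^\theta_{ij}=k_a(x_i-x_j)$ for $i\ne j$, and $T^\theta_{ii}=1\ge k_a(0)$.

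The function $k_a$ is continuous and integrable and has a positive Fourier transform, so Fourier inversion applies to it. For every real vector $u$ this gives
\begin{align*}
\sum_{i,j}T^\theta_{ij}u_iu_j\ge Q(u):=\frac1{(2\pi)^d}\int\Big|\sum_ju_je^{ip\cdot x_j}\Big|^2\hat k_a(p)\,dp\ge0 .
\end{align*}
Moreover $|\sum_i\psi(x_i)u_i|\le\|\psi\|_aQ(u)^{1/2}$ for every test function $\psi$, by the Cauchy--Schwarz inequality.

Apply Proposition \ref{p22} with $f_i=f(x_i)$. The vector $u$ defined there satisfies $Q(u)\le\|e^{a\cdot x}f\|_aQ(u)^{1/2}$. Therefore
\begin{align*}
\Big|\Cov\Big(\sum_ig(x_i)\sigma_i,F\Big)\Big|=\Big|\sum_ie^{-a\cdot x_i}g(x_i)u_i\Big|
\le\|e^{-a\cdot x}g\|_a\|e^{a\cdot x}f\|_a .
\end{align*}
Returning to the variables $n_i$ produces the factor $1/4$. This is \eqref{cov} for the lattice gas.

The partition function of the lattice gas is obtained from \eqref{Zz} by restricting to points in distinct cubes and evaluating $H$ at the centres of these cubes. The same holds for the unnormalized first and second moments of $\omega(f)$ and $\omega(g)$. Since $e^{-\phi}$ is continuous and at most $1$, dominated convergence gives \eqref{cov} as $\delta\to0$.

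The choice $a=0$ yields \eqref{var}. For \eqref{decay}, take $a$ of length $a_0$ with $a\cdot(y-x)=a_0|y-x|$. The two norms in \eqref{cov} are then at most $Ce^{a\cdot x}\|f\|_{H^\ell}$ and $Ce^{-a\cdot y}\|g\|_{H^\ell}$.
\end{proof}

\section{Examples of admissible potentials}\label{s4}

\subsection{A criterion for radial potentials}
Let $\xi$ be a positive measure on $(0,\infty)$ of total mass $\beta/2$, and consider
\begin{align}\label{class}
\phi(x)=\Phi(|x|^2),\qquad\Phi(t)=\int_t^\infty w(t')\,\frac{dt'}{t'},\qquad w(t)=\int e^{-st}\,\xi(ds).
\end{align}
Then $\phi(x)\sim-\beta\log|x|$ at the origin.

For $\alpha>0$, say that a positive measure on $[0,\infty)$ is $\alpha$-heavy if it dominates $cs^{-\alpha}ds$ on some half line $(s_0,\infty)$, with $c>0$. The convolution of an $\alpha$-heavy measure with a nonzero positive measure on $[0,\infty)$ is again $\alpha$-heavy. To see this, restrict the second measure to a bounded interval of positive mass.

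\begin{proposition}\label{p41}
Let $\phi$ have the form \eqref{class} with $0<\beta\le4$, and assume $\phi(x)\le Ce^{-c_0|x|}$ for $|x|\ge1$. Suppose either that $\xi$ is $\alpha$-heavy, or that $\beta<4$ and $\alpha=\beta/4$. Then $\phi$ is admissible on $\R^d$, with any integer $\ell\ge\alpha+d/2$.
\end{proposition}

\begin{proof}
\emph{Step 1: $k$ is a mixture of Gaussians.} Put $q=e^{-\Phi/2}$, so that $q'=wq/(2t)$. The function $q_0(t)=t^{-\beta/4}q(t)$ satisfies
\begin{align*}
-(\log q_0)'(t)=\frac{\beta/2-w(t)}{2t}=\frac12\int\frac{1-e^{-st}}t\,\xi(ds).
\end{align*}
The right side is completely monotone, and hence so is $q_0$; see the Appendix. Thus
\begin{align}\label{three}
q'(t)=\tfrac12\,w(t)\cdot t^{\beta/4-1}\cdot q_0(t)
\end{align}
is a product of three completely monotone functions. This is where $\beta\le4$ is used.

It follows that $q'$ is the Laplace transform of a positive measure $\tau$. This measure is $\alpha$-heavy, because by hypothesis either the first or the second factor of \eqref{three} is the transform of an $\alpha$-heavy measure. Since $q(\infty)=1$, the measure $\tau$ has no atom at $0$ and $1-q(t)=\int e^{-st}s^{-1}\tau(ds)$. Finally
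\begin{align*}
\tanh\frac\Phi4=\frac{1-q}{1+q}=\sum_{n\ge1}\Big(\frac{1-q}2\Big)^n .
\end{align*}
Hence $k(x)=\int e^{-s|x|^2}\nu(ds)$ for a measure $\nu\ge\tau(ds)/(2s)$ on $(0,\infty)$. In particular
\begin{align}\label{low}
\hat k(p)=\int\Big(\frac\pi s\Big)^{d/2}e^{-|p|^2/4s}\,\nu(ds)
\ge c\int_{s_0+|p|^2}^\infty\frac{ds}{s^{d/2+1+\alpha}}\ge c'(1+|p|^2)^{-\ell}.
\end{align}

\emph{Step 2: condition (A2).} Substituting $v=1/(4s)$, write $\hat k(p)=\int e^{-v|p|^2}\Pi(dv)$ with $\Pi$ a positive measure. For $|a|<c_0$, Gaussian integration gives
\begin{align*}
\int e^{v|a|^2}\Pi(dv)=\int k(x)e^{a\cdot x}dx<\infty,\qquad
\hat k_a(p)=\int e^{-v|p|^2+v|a|^2}\cos(2v\,a\cdot p)\,\Pi(dv).
\end{align*}
Put $a_1=c_0/2$. We have $e^X\cos Y\ge1-e^XY^2/2$ for $X\ge0$. So for $|a|\le a_1$,
\begin{align*}
\hat k_a(p)\ge\hat k(p)-2|a|^2I(p),\qquad I(p)=\int|p|^2v^2e^{va_1^2}e^{-v|p|^2}\,\Pi(dv).
\end{align*}
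Because $a_1<c_0$, the integral $\int v^2e^{va_1^2}\Pi(dv)$ is finite. Thus $I$ is bounded for $|p|\le1$. For $|p|\ge1$, the range $v\le1/|p|$ contributes at most $e^{a_1^2}\hat k(p)$, and the range $v>1/|p|$ contributes at most $C|p|^2e^{-|p|}$. By \eqref{low}, $I\le C\hat k$ everywhere. Therefore $\hat k_a\ge\hat k/2$ for small $|a|$, which is (A2).

\emph{Step 3: condition (A1).} Exponential decay is assumed. The function $q$ is increasing and concave with $q(0)=0$, so $|q(t)-q(t')|\le q(|t-t'|)$. Since $w(0)=\beta/2$, we have $q(t)\le Ct^{\beta/8}$. Hence $q(|x|^2)$ is H\"older continuous on bounded sets. Its gradient has length at most $2/|x|$, because $tq'\le q\le1$. So $q(|x|^2)$ is H\"older continuous on $\R^d$, and the same is true of $M(x)=1-q(|x|^2)^2$.
\end{proof}

\subsection{Yukawa case}
The Bessel function has the representation
\begin{align*}
K_0(m\sqrt t)=\frac12\int_0^\infty e^{-st-m^2/4s}\,\frac{ds}s ,\qquad m>0.
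\end{align*}
Differentiating in $t$ and integrating by parts in $s$ gives
\begin{align}\label{K0}
-t\frac d{dt}K_0(m\sqrt t)=\frac12\int_0^\infty e^{-st}\,\frac{m^2}{4s^2}e^{-m^2/4s}\,ds .
\end{align}
The function $m^2e^{-m^2/4s}/(4s^2)$ is a probability density on $(0,\infty)$. So $\beta K_0(|x|)$ has the form \eqref{class}, with a measure $\xi$ which has mass $\beta/2$ and is $2$-heavy. By Proposition \ref{p41}, the potential \eqref{yuk} is admissible with $\ell=3$ for $0<\beta\le4$. Theorem \ref{main} is therefore a special case of Theorem \ref{gen}.

\begin{remark}\label{sharp}
Step 1 above, applied to $2\phi$, shows that the Mayer function of \eqref{yuk} is a mixture of Gaussians for $\beta\le2$. In the other direction, a positive definite function which equals $1-o(|x|^2)$ near the origin is constant. Since $1-M\asymp|x|^\beta$ and $1-k\asymp|x|^{\beta/2}$ there, $M$ is positive definite exactly for $\beta\le2$, and $k$ exactly for $\beta\le4$.
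\end{remark}

\subsection{Case of several screening lengths}
Let $\vartheta$ be a nonzero positive measure on $[m_0,\infty)$, where $m_0>0$, with total mass at most $4$. By \eqref{K0}, the potential
\begin{align*}
\phi(x)=\int K_0(m|x|)\,\vartheta(dm)
\end{align*}
has the form \eqref{class} with a $2$-heavy measure $\xi$. It is therefore admissible, in any dimension.

\subsection{Ewald case}
The choice $\xi=(\beta/2)\delta_1$ gives
\begin{align*}
\phi(x)=\frac\beta2\int_{|x|^2}^\infty e^{-t}\,\frac{dt}t ,
\end{align*}
which is the short range part in Ewald's decomposition of the logarithm. It is admissible in any dimension for $0<\beta<4$.

\section{Correlation functions and zeros of the partition function}\label{s5}
Throughout this section $\phi$ is admissible and $\lambda>0$ is fixed. Constants $C$ may depend on $\phi$ and $\lambda$, but not on the activity function in $\A_\lambda$.

\subsection{Insertion probabilities}
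Put $z^x=ze^{-\phi(\cdot-x)}$, and define $z^{x_1,\dots,x_n}$ by iteration. Let
\begin{align*}
r(x;z)&=\frac{Z(z^x)}{Z(z)}=\E_ze^{-U_\omega(x)},\\
\Psi_z(x,y)&=e^{-\phi(x-y)}\,\E_ze^{-U_\omega(x)-U_\omega(y)}-r(x;z)r(y;z).
\end{align*}
Then $0<r\le1$ and $|\Psi_z|\le1$. The correlation functions of $\PP_z$ are
\begin{align}\label{rho}
\rho_n^z(x_1,\dots,x_n)=e^{-H(x_1,\dots,x_n)}\prod_{j=1}^nz(x_j)\,r(x_j;z^{x_1,\dots,x_{j-1}})\le\lambda^n ,
\end{align}
and the truncated pair correlation is $z(x)z(y)\Psi_z(x,y)$.

Along a segment $z_t$ in $\A_\lambda$, termwise differentiation of \eqref{Zz} gives
\begin{align}\label{der}
\frac d{dt}\log Z(z_t)=\int\dot z_t(y)\,r(y;z_t)\,dy,\qquad
\frac d{dt}r(x;z_t)=\int\dot z_t(y)\,\Psi_{z_t}(x,y)\,dy .
\end{align}
Two consequences are
\begin{align}\label{lip}
r(x;z)\ge e^{-\lambda C_\phi},\qquad|r(x;z_1)-r(x;z_0)|\le\|z_1-z_0\|_{L^1}.
\end{align}

By \eqref{rho} with $n=1$,
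\begin{align*}
\E_z\big|e^{-U_\omega(x)}-e^{-U_\omega(x')}\big|\le\lambda\int|M(x-y)-M(x'-y)|\,dy .
\end{align*}
Bound the integrand by the geometric mean of the two estimates in (A1). This shows that $\Psi_z$ is H\"older continuous, uniformly in $z\in\A_\lambda$, with an exponent $\gamma>0$ which depends only on $\phi$.

Proposition \ref{p33} concerns smooth test functions, whereas a change of boundary condition changes the activity in a rough way. The next proposition bridges this gap by using the positivity of $z$.

\begin{proposition}\label{p51}
There is $b_1>0$ such that, for all $z\in\A_\lambda$ and $x_0,y_0\in\R^d$,
\begin{align*}
\int_{B_{1/2}(x_0)}\int_{B_{1/2}(y_0)}z(x)z(y)\Psi_z(x,y)^2\,dy\,dx\le Ce^{-2b_1|x_0-y_0|}.
\end{align*}
\end{proposition}

\begin{proof}
We may assume $D=|x_0-y_0|\ge3$. Fix a test function $\chi\ge0$ which is supported in $B_1(0)$ and equals $1$ on $B_{1/2}(0)$. Put
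\begin{align*}
W(x,y)=\chi(x-x_0)\chi(y-y_0)z(x)z(y).
\end{align*}
It suffices to bound $\iint W\Psi_z^2$.

Let $\varrho_\delta$ be a standard mollifier at scale $\delta\le1$, and let $\Psi^\delta=\Psi_z*(\varrho_\delta\otimes\varrho_\delta)$. Then $|\Psi_z-\Psi^\delta|\le C\delta^\gamma$. Define
\begin{align*}
f_{x'}=\chi(\cdot-x_0)\varrho_\delta(\cdot-x'),\qquad g_{y'}=\chi(\cdot-y_0)\varrho_\delta(\cdot-y').
\end{align*}
These functions have disjoint supports and $H^\ell$ norms at most $C\delta^{-\ell-d}$. They vanish unless $x'\in B_2(x_0)$ and $y'\in B_2(y_0)$ respectively. By Fubini's theorem,
\begin{align*}
\iint W\Psi_z\Psi^\delta=\iint\Psi_z(x',y')\,\Cov_z(\omega(f_{x'}),\omega(g_{y'}))\,dx'dy' .
\end{align*}
Proposition \ref{p33} now gives
\begin{align*}
\iint W\Psi_z^2\le C\big(\delta^\gamma+\delta^{-2\ell-2d}e^{-a_0D}\big).
\end{align*}
Take $\delta=\exp(-a_0D/(\gamma+2\ell+2d))$.
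\end{proof}

From now on let $b=\frac12\min(b_1,c_0)$. Then $\int_{|y|\ge R}M\le Ce^{-bR}$.

\begin{proposition}\label{p52}
For all $z_0,z_1\in\A_\lambda$, $x\in\R^d$ and $R>0$,
\begin{align}\label{ssm}
|r(x;z_1)-r(x;z_0)|\le\|z_1-z_0\|_{L^1(B_R(x))}+Ce^{-bR}.
\end{align}
\end{proposition}

\begin{proof}
By \eqref{lip} we may assume $z_0=z_1$ on $B_R(x)$. For $s,t\in[0,1]$ put
\begin{align*}
M_x=M(\cdot-x),\qquad z_t=(1-t)z_0+tz_1,\qquad\zeta=(1-sM_x)z_t .
\end{align*}
The difference $\log r(x;z_1)-\log r(x;z_0)$ is the integral of $\partial_s\partial_t\log Z(\zeta)$ over the unit square. By \eqref{der},
\begin{align}\label{mixed}
\partial_s\partial_t\log Z(\zeta)=\int\partial_s\partial_t\zeta(y)\,r(y;\zeta)\,dy
+\iint\partial_s\zeta(y)\,\partial_t\zeta(y')\,\Psi_\zeta(y,y')\,dy\,dy' .
\end{align}
The first term is at most $\lambda\int_{|y|\ge R}M$ in absolute value.

For the second term, note that $z_t\le\min(\lambda,\zeta/(1-s))$ and $|z_1-z_0|\le\min(\lambda,z_t/(t(1-t)))$. Taking geometric means,
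\begin{align*}
|\partial_s\zeta|\le M_x\sqrt{\frac{\lambda\zeta}{1-s}},\qquad
|\partial_t\zeta|\le1_{B_R(x)^c}\sqrt{\frac{\lambda\zeta}{t(1-t)}} .
\end{align*}
Divide $\R^d$ into cubes of diameter $1$ with centres $y_i$. On each product of two cubes apply the Cauchy--Schwarz inequality and Proposition \ref{p51}. The second term of \eqref{mixed} is then bounded by
\begin{align*}
\frac C{\sqrt{(1-s)t(1-t)}}\sum_i\ \sum_{j:\,|y_j-x|\ge R-1}e^{-c_0|y_i-x|-b_1|y_i-y_j|}
\le\frac{Ce^{-bR}}{\sqrt{(1-s)t(1-t)}} .
\end{align*}
This is integrable in $(s,t)$. Since $r\le1$, the resulting bound on the difference of the logarithms implies \eqref{ssm}.
\end{proof}

\subsection{Uniqueness of the Gibbs measure}

\begin{proof}[Proof of Theorem \ref{gen}, parts (i) and (iii)]
Condition (A2) forces $\phi(0)>0$. So $\phi$ is nonnegative and bounded below by a positive constant near the origin, and its Mayer function is integrable. For such potentials a Gibbs measure exists at every activity \cite{Ru70}.

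Let $\lambda_L=\lambda1_{B_L(0)}$. By \eqref{rho} and \eqref{ssm}, the functions $\rho_n^{\lambda_L}$ converge pointwise as $L\to\infty$. Call the limit $\rho_n$.

Take any Gibbs measure, and consider the random activity $z_L=\lambda_L\exp(-U_{\omega\setminus B_L(0)})$. Inside $B_L(0)$ the correlation functions of the Gibbs measure are $\E\rho_n^{z_L}$. In particular its intensity is at most $\lambda$, and so for $y\in B_L(0)$
\begin{align*}
\E|z_L(y)-\lambda|\le\lambda^2\int_{|y'|\ge L}M(y-y')\,dy' .
\end{align*}
The right side tends to $0$ as $L\to\infty$, locally uniformly in $y$. Apply \eqref{ssm} to each factor of \eqref{rho}. At any fixed $(x_1,\dots,x_n)$ this gives
\begin{align*}
\limsup_{L\to\infty}\E\big|\rho_n^{z_L}-\rho_n^{\lambda_L}\big|\le Cn\lambda^ne^{-bR}.
\end{align*}
Since $R$ is arbitrary, the correlation functions of the Gibbs measure are the $\rho_n$. Correlation functions bounded by $\lambda^n$ determine a point process, which proves (i).

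Part (iii) follows from Proposition \ref{p33} for $\PP_{\lambda_L}$, by dominated convergence of $\rho_1^{\lambda_L}$ and $\rho_2^{\lambda_L}$.
\end{proof}

\subsection{Analyticity of the pressure}
The passage from spatial mixing to a zero-free region goes back, for lattice systems, to Dobrushin and Shlosman \cite{DS}. We give an argument of this kind which allows interactions of infinite range.

Fix a bounded Borel set $\Lambda$ and a complex number $\ep$ with $|\ep|\le1$, and put
\begin{align*}
\Xi(z)=\frac{Z(e^\ep z)}{Z(z)}=\E_ze^{\ep|\omega|}.
\end{align*}
For $t\in[0,1]$ let $\mathcal D_t$ be the convex set of activities with $0\le z\le t\lambda1_\Lambda$. We say that $\mathsf P(t,\eta)$ holds if $\Xi$ has no zero on $\mathcal D_t$ and
\begin{align*}
\Big|e^\ep\,\frac{\Xi(z^x)}{\Xi(z)}-1\Big|\le\eta\qquad\text{for all }z\in\mathcal D_t,\ x\in\R^d .
\end{align*}
In that case, along a segment $z_s$ in $\mathcal D_t$,
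\begin{align*}
\frac d{ds}\log\Xi(z_s)=\int\dot z_s(y)\,r(y;z_s)\Big(e^\ep\,\frac{\Xi(z_s^y)}{\Xi(z_s)}-1\Big)dy .
\end{align*}
So $\mathsf P(t,\eta)$ implies, for the continuous logarithm with $\log\Xi(0)=0$,
\begin{align}\label{loglip}
|\log\Xi(z')-\log\Xi(z)|\le\eta\,\|z'-z\|_{L^1},\qquad z,z'\in\mathcal D_t .
\end{align}

\begin{proposition}\label{p53}
There are $\eta,\ep_0>0$, independent of $\Lambda$ and $t$, such that $\mathsf P(t,\eta)$ implies $\mathsf P(t,\eta/2)$ whenever $|\ep|\le\ep_0$.
\end{proposition}

\begin{proof}
Fix $z\in\mathcal D_t$, $x\in\R^d$ and $R\ge1$. Let $\zeta$ stand for either $z$ or $z^x$, and put
\begin{align*}
B=B_{3R}(x),\qquad A=B\setminus B_{2R}(x),\qquad\bar z=z1_{B^c},\qquad N=1+|\omega\cap B| .
\end{align*}
By \eqref{rho}, the factorial moments of $|\omega\cap B|$ are at most those of a Poisson variable of mean $\lambda|B|$. Hence $\E_\zeta e^{N/R^d}\le C$. We assume that $|\ep|\le\eta$ and that $\eta R^d$ is sufficiently small. Then, for each constant $C'$ which occurs below,
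\begin{align}\label{mom}
\E_\zeta\big[N^je^{C'\eta N}\big]\le CR^{jd},\qquad j=1,2 .
\end{align}

\emph{Step 1: reduction to the annulus.} Define
\begin{align*}
G(\omega)=\Xi\big(\bar ze^{-U_{\omega\cap A}}\big)\big/\,\Xi(\bar z),
\end{align*}
which depends only on $\omega\cap A$. By \eqref{loglip}, $|G-1|\le C\eta Ne^{C\eta N}$. Conditioning on $\omega\cap B$ gives
\begin{align*}
\Xi(\zeta)=\E_\zeta\Big[e^{\ep|\omega\cap B|}\,\Xi\big(\zeta1_{B^c}e^{-U_{\omega\cap B}}\big)\Big].
\end{align*}
The point $x$ and the particles in $B_{2R}(x)$ are at distance at least $R$ from $B^c$. So the activity in the last expectation differs from $\bar ze^{-U_{\omega\cap A}}$ by at most $CNe^{-bR}$ in $L^1$. By \eqref{loglip} and \eqref{mom},
\begin{align}\label{st1}
\Big|\frac{\Xi(\zeta)}{\Xi(\bar z)}-\E_\zeta G\Big|\le CR^d\big(|\ep|+\eta e^{-bR}\big),\qquad
|\E_\zeta G-1|\le C\eta R^d .
\end{align}
In particular $|\Xi(z)/\Xi(\bar z)|\ge1/2$.

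\emph{Step 2: comparison of the two expectations.} The law $\PP_{z^x}$ has density $e^{-U_\omega(x)}/r(x;z)$ with respect to $\PP_z$. Therefore
\begin{align*}
\E_{z^x}G-\E_zG=\frac{\E_z\big[(G-1)(Y-r(x;z))\big]}{r(x;z)},
\end{align*}
where
\begin{align*}
Y=\E_z\big[e^{-U_\omega(x)}\,\big|\,\omega\cap A\big]
=e^{-U_{\omega\cap A}(x)}\,r\big(x;z1_{A^c}e^{-U_{\omega\cap A}}\big).
\end{align*}
The annulus $A$ is at distance $R$ from $B_R(x)$. So (A1) and Proposition \ref{p52} give $|Y-r(x;z)|\le CNe^{-bR}$. Using \eqref{lip} and \eqref{mom},
\begin{align}\label{st2}
|\E_{z^x}G-\E_zG|\le C\eta R^{2d}e^{-bR}.
\end{align}

\emph{Step 3: choice of constants.} Combining \eqref{st1} and \eqref{st2},
\begin{align*}
\Big|e^\ep\,\frac{\Xi(z^x)}{\Xi(z)}-1\Big|\le C\big(|\ep|R^d+\eta R^{2d}e^{-bR}\big).
\end{align*}
First choose $R$ with $CR^{2d}e^{-bR}\le1/4$. Next choose $\eta$ so that $\eta R^d$ is as small as was required above. Finally choose $\ep_0\le\eta$ with $C\ep_0R^d\le\eta/4$.
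\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}, part (ii)]
Decrease $\ep_0$ so that $|e^\ep-1|\le\eta$ for $|\ep|\le\ep_0$. Then $\mathsf P(0,\eta)$ holds.

Suppose that $\mathsf P(t,\eta)$ holds. Then $\mathsf P(t,\eta/2)$ holds by Proposition \ref{p53}, and $|\Xi|\ge e^{-\eta\lambda|\Lambda|}$ on $\mathcal D_t$ by \eqref{loglip}. The function $\Xi$ is bounded and Lipschitz on $\mathcal D_1$ for the $L^1$ norm. Every $z\in\mathcal D_{t+\delta}$ is within distance $\delta\lambda|\Lambda|$ of $z'=\min(z,t\lambda)\in\mathcal D_t$, and $z^x$ is within the same distance of $(z')^x$. Hence $\mathsf P(\min(t+\delta,1),\eta)$ holds for some $\delta>0$ which may depend on $\Lambda$ but not on $t$.

After finitely many steps we reach $\mathsf P(1,\eta)$. Thus $Z_\Lambda(\lambda e^\ep)\ne0$ for $|\ep|\le\ep_0$.

By \eqref{loglip}, the holomorphic functions $\ep\mapsto|\Lambda|^{-1}\log\Xi(\lambda1_\Lambda)$ are bounded by $\eta\lambda$ on the disc $|\ep|<\ep_0$. Along growing cubes they converge for real $\ep$ to $P(\lambda e^\ep)-P(\lambda)$; the limit exists because $\log Z_\Lambda$ is subadditive in $\Lambda$. By Vitali's theorem, $P$ is analytic at $\lambda$. Since $\lambda>0$ was arbitrary, the proof is complete.
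\end{proof}

\section{Further remarks}\label{s6}
Theorem \ref{main} settles the phase diagram of the planar Yukawa gas for $\beta\le4$. We do not expect $\beta=4$ to be a transition point. By Remark \ref{sharp} it is the exact limit of the present criterion, and the absence of a transition at all densities remains open for every $\beta>4$.

The rate $a_0$ in \eqref{decay} is a fixed multiple of the inverse screening length. Debye--H\"uckel theory predicts more, namely a rate which grows like the square root of the density. We have not proved this. In particular our estimates do not give exponential decay for the unscreened plasma, so the question raised in \cite{BL} for $\beta>2$ is not answered here.

\appendix
\section{Completely monotone functions}
A smooth function $h$ on $(0,\infty)$ is completely monotone if $(-1)^nh^{(n)}\ge0$ for all $n\ge0$. By Bernstein's theorem \cite[Thm.~1.4]{SSV}, this holds exactly when $h(t)=\int e^{-st}\tau(ds)$ for a positive measure $\tau$ on $[0,\infty)$, and the measure is unique. A product of completely monotone functions is represented by the convolution of their measures.

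The examples used in Section \ref{s4} are the constants and
\begin{align*}
\frac{1-e^{-st}}t=\int_0^se^{-s't}\,ds',\qquad
t^{\alpha-1}=\frac1{\Gamma(1-\alpha)}\int_0^\infty e^{-st}s^{-\alpha}\,ds\quad(\alpha<1).
\end{align*}

Finally, suppose that $h>0$ and that $\psi=-(\log h)'$ is completely monotone. Then $h$ is completely monotone. Indeed $-h'=\psi h$, so Leibniz's rule gives
\begin{align*}
(-1)^{n+1}h^{(n+1)}=\sum_{j=0}^n\binom nj\,(-1)^j\psi^{(j)}\,(-1)^{n-j}h^{(n-j)},
\end{align*}
and the claim follows by induction on $n$.

\end{document}
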